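\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\FDO}{\mathcal{F}_{\le}}
\newcommand{\FFE}{\mathcal{F}_{\mathrm{FE}}}
\newcommand{\FAFE}{\mathcal{F}_{\mathrm{AFE}}}

\title{Approximability of the Six-vertex Model\\ on Planar Graphs and in an External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a complete approximation dichotomy for the six-vertex model on 4-regular graphs with six arbitrary nonnegative weights. The earlier classification assumed arrow reversal symmetry. We also show that the ferroelectric and anti-ferroelectric phases, which are equivalent on general graphs, come apart in the plane. In the ferroelectric phase, approximation is NP-hard even on simple planar graphs, except for two exactly solvable families. In the anti-ferroelectric phase, the planar problem reduces to \#BIS. This determines exactly which weights are NP-hard on planar graphs, unless \#BIS is itself NP-hard to approximate. Whether the whole anti-ferroelectric phase has an FPRAS on planar graphs remains open.
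\end{abstract}

\section{Introduction}\label{sec:intro}

The six-vertex model was devised to describe the placement of protons in ice and in similar crystals~\cite{Pau35}. Its states are the Eulerian orientations of a 4-regular graph, those in which two arrows enter and two leave each vertex. Lieb's solution on the square lattice~\cite{Lie67} made it a central example in statistical physics.

Let $G$ be a 4-regular graph with $n$ vertices, where loops and parallel edges are allowed. The half-edges at each vertex are labeled $1,2,3,4$. A \emph{signature} $f$ gives a nonnegative rational weight $w_{ij}$ to each of the six pairs of labels. The partition function is
\[
Z(G;f)=\sum_{\tau}\ \prod_{v} w_{\mathrm{in}_\tau(v)},
\]
where $\tau$ ranges over the Eulerian orientations and $\mathrm{in}_\tau(v)$ is the pair of labels entering $v$. The signature is fixed, and the labeled graph is the input. In a \emph{plane instance}, $G$ is drawn in the plane and the labels run counterclockwise around each vertex, starting from any half-edge.

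We call $f$ \emph{symmetric} if it is invariant under arrow reversal, that is,
\[
w_{12}=w_{34}=a,\qquad w_{14}=w_{23}=b,\qquad w_{13}=w_{24}=c .
\]
Physically, a signature that is not symmetric describes the model in an external electric field.

The complexity of exact evaluation is known for all six weights, on general graphs~\cite{CFX18} and on plane graphs~\cite{CFS21}. The approximation complexity has been classified only for symmetric signatures on general graphs. Mihail and Winkler~\cite{MW96} gave a fully polynomial randomized approximation scheme (FPRAS) at $a=b=c$. Cai, Liu and Lu~\cite{CLL19} gave an FPRAS when $a^2,b^2,c^2$ satisfy the triangle inequalities. They also proved that there is none, unless RP $=$ NP, when $a,b,c$ are positive and violate a triangle inequality. The region in between was settled in 2026, when FPRASs for common bases of two matroids were found by OpenAI~\cite{OAI26} and by Chen and Liu~\cite{ChL26}. The latter paper gives an FPRAS whenever $a,b,c$ satisfy the triangle inequalities \cite[Corollary C.16]{ChL26}. Fu, Liu and Yang~\cite{FLY23} proved worst-case hardness for the four-vertex model, in which one weight vanishes. That paper and~\cite{FLY22} also give algorithms for particular signatures under additional conditions on the instance.

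The model is physically a planar one, but the reduction of~\cite{CLL19} is not planar, and the planar classification is posed there as an open problem. Natural Markov chains mix slowly on the square lattice in parts of the ordered phases~\cite{Liu18,FR19}. This does not imply hardness: Cai and Liu~\cite{CL20} found planar FPRASs at parameters where such chains are slow. To our knowledge, no setting of the weights was known to be NP-hard to approximate on plane graphs.

For a general signature put
\[
A=\sqrt{w_{12}w_{34}},\qquad B=\sqrt{w_{14}w_{23}},\qquad C=\sqrt{w_{13}w_{24}} .
\]
We divide the signatures into three regions, named after the phases of the zero-field model~\cite{Bax82}.
\begin{itemize}
\item $\FDO$ (disordered): $A\le B+C$, $B\le A+C$ and $C\le A+B$.
\item $\FFE$ (ferroelectric): $A>B+C$ or $B>A+C$.
\item $\FAFE$ (anti-ferroelectric): $C>A+B$.
\end{itemize}
We call $f$ \emph{rigid} if all its nonzero weights belong to one complementary pair, such as $w_{12},w_{34}$. The direction of one edge at a vertex then determines the other three. Each connected component has at most two states of nonzero weight, so $Z(G;f)$ is easy to compute exactly.

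\begin{thm}[General graphs]\label{thm:general}
If $f\in\FDO$ or $f$ is rigid, then $Z(G;f)$ has an FPRAS. For every other signature and every fixed $\eta>0$, it is NP-hard to approximate $Z(G;f)$ within a factor $2^{n^{1-\eta}}$, even on simple graphs.
\end{thm}

\begin{thm}[Plane graphs]\label{thm:plane}
The following hold for plane instances.
\begin{enumerate}
\item If $f$ is rigid, or is symmetric with $ab=0$, then $Z(G;f)$ is computable in polynomial time.
\item For every other $f\in\FFE$ and every fixed $\eta>0$, it is NP-hard to approximate $Z(G;f)$ within a factor $2^{n^{1-\eta}}$, even on simple plane graphs.
\item If $f\in\FDO$, then $Z(G;f)$ has an FPRAS.
\item If $f\in\FAFE$, then $Z(G;f)$ has an approximation-preserving reduction to \#BIS.
\end{enumerate}
\end{thm}

Here \#BIS is the problem of counting independent sets in a bipartite graph. It is not known to have an FPRAS, and it is not believed to be NP-hard to approximate~\cite{DGGJ04,LY26}. If that belief is correct, item 2 lists all the signatures that are NP-hard on plane graphs.

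Items 2 and 4 and the hardness half of Theorem~\ref{thm:general} are the new results. Item 1 is known~\cite{CFS21}. The FPRAS for $\FDO$ is a direct application of the main algorithm of~\cite{ChL26}, and we only check that its hypothesis holds without symmetry. For symmetric positive weights the picture is now as follows.

\begin{center}
\begin{tabular}{l|l|l}
Region & General graphs & Plane graphs\\ \hline
$c<|a-b|$ & NP-hard \cite{CLL19} & NP-hard (this paper)\\
$|a-b|\le c\le a+b$ & FPRAS \cite{ChL26} & FPRAS \cite{ChL26}\\
$a+b<c<(\sqrt a+\sqrt b)^2$ & NP-hard \cite{CLL19} & reduces to \#BIS (this paper)\\
$c\ge(\sqrt a+\sqrt b)^2$ & NP-hard \cite{CLL19} & FPRAS (from \cite{CLLY20,CL20}; see the Appendix)
\end{tabular}
\end{center}

We do not obtain an FPRAS in the third row, nor for the non-symmetric part of $\FAFE$.

Our hardness proof starts from the chaining gadget of~\cite{CLL19}, which amplifies a dominant pair of weights. Two obstacles have to be overcome. First, a planar antiferromagnetic Ising model without a field is exactly solvable, so amplification alone cannot give planar hardness. For symmetric $f$ we therefore build a plane gadget that lets two strands cross. Second, without symmetry a chain may amplify the wrong weights. We show that the asymmetry itself produces enough edge fields to correct this. These constructions are in Section~\ref{sec:real}. Section~\ref{sec:fpras} contains the FPRAS and the reduction to \#BIS. Section~\ref{sec:hard} proves planar hardness and deduces hardness on general graphs from it.

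\section{Preliminaries}\label{sec:prelim}

\subsection{Signatures and Plane Gadgets}

In the Holant framework, $Z(G;f)$ is an instance of $\Holant(\neq_2\mid f)$, with the disequality on each edge encoding its direction. We work directly with orientations.

A \emph{plane gadget} is a plane instance with two or four dangling edges in its outer face. Its signature assigns to each orientation of the dangling edges the total weight of the extensions that are Eulerian at every vertex. In-degrees and out-degrees have the same sum, so exactly half of the dangling edges point inward in any such extension. A gadget with four dangling edges therefore again has a signature with six weights.

Draw such a gadget with edge 1 at the upper left, 2 at the lower left, 3 at the lower right and 4 at the upper right. Write $+$ for an arrow pointing right and $-$ for one pointing left. The signature is then a transfer matrix from the two left edges to the two right edges. In the basis $++,+-,-+,--$, with the upper edge listed first, this matrix is block diagonal. We write it as
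\[
\langle p,T,q\rangle,\qquad p=w_{12},\qquad T=\begin{bmatrix}w_{13}&w_{14}\\ w_{23}&w_{24}\end{bmatrix},\qquad q=w_{34}.
\]
Two operations preserve planarity. Placing one gadget to the right of another and joining them gives the \emph{product}
\[
\langle p,T,q\rangle\cdot\langle p',T',q'\rangle=\langle pp',TT',qq'\rangle .
\]
Giving label $i$ to the edge formerly labeled $i+1 \pmod 4$ gives the \emph{rotation}
\begin{equation}\label{eq:rot}
\left\langle p,\mat{\alpha}{\beta}{\gamma}{\delta},q\right\rangle^{\circ}=\left\langle \gamma,\mat{\delta}{p}{q}{\alpha},\beta\right\rangle .
\end{equation}
Rotation exchanges $A$ and $B$, and does not change the computational problem on plane instances. Write $g^*=g^{\circ\circ}$. For $g=\langle p,T,q\rangle$ we have
\begin{equation}\label{eq:star}
g^*=\langle q,T^{\mathsf T},p\rangle,\qquad g\cdot g^*=\langle pq,TT^{\mathsf T},pq\rangle .
\end{equation}
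We abbreviate the symmetric signature $\langle a,\mat{c}{b}{b}{c},a\rangle$ by $[a,b,c]$. Thus $[a,b,c]^\circ=[b,a,c]$.

A gadget with two dangling edges has two weights $s,t$, one for each direction of an arrow passing through it. If both are positive we call the gadget a \emph{field of strength} $s/t$. Let $R$ be the set of strengths of fields built from $f$, including the plain edge of strength $1$. Concatenating fields multiplies their strengths, and turning a field around inverts its strength. So $R$ is a subgroup of the positive rationals.

\subsection{Approximation Algorithms}

An FPRAS is a randomized algorithm that, given an instance and $\varepsilon>0$, returns its value up to a factor $1\pm\varepsilon$ with probability at least $3/4$, in time polynomial in the input size and $1/\varepsilon$. A problem that is NP-hard to approximate within a factor $2$ has no FPRAS unless RP $=$ NP. We use approximation-preserving reductions in the sense of~\cite{DGGJ04}.

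Some of the signatures we need arise only as limits.

\begin{defn}
Fix $f$. A signature $g$ is \emph{realizable} if, given $k$, one can construct in time polynomial in $k$ a plane gadget with $f$ at every vertex and a rational $\zeta>0$ with the following property: $\zeta$ times the signature of the gadget differs from $g$ by at most $2^{-k}$ in each entry.
\end{defn}

\begin{lem}\label{lem:subst}
Fix a finite set of realizable signatures. Let $\Gamma$ be a plane gadget or instance with $N$ vertices, each carrying one of them. Given $k$, one can construct in time polynomial in $N$ and $k$ a plane gadget or instance $\Gamma'$ with $f$ at every vertex, and a rational $\zeta>0$, such that $\zeta$ times each value of $\Gamma'$ is within $2^{-k}$ of the corresponding value of $\Gamma$.
\end{lem}

\begin{proof}
Let $M$ bound the entries of the given signatures. Replace each vertex by a gadget of accuracy $2^{-k'}$, and let $\zeta$ be the product of the scaling factors. Each value of $\Gamma$ is a sum of at most $6^N$ products of $N$ entries. It therefore changes by at most $6^N N(M+1)^N2^{-k'}$. Take $k'=k+O(N)$.
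\end{proof}

In particular, products and rotations of realizable signatures are realizable. So is the limit of a sequence of rescaled products of them, provided the $m$-th product has length $O(m)$ and the convergence is exponentially fast in $m$.

\section{Realization Theorems}\label{sec:real}

Throughout this section we assume $A>B+C$. In particular $w_{12},w_{34}>0$.

\begin{thm}\label{thm:cross}
If $f=[a,b,c]$ is symmetric, then $[a,b,0]$ is realizable.
\end{thm}

\begin{thm}\label{thm:touch}
If $f$ is neither symmetric nor rigid, then $R\ne\{1\}$, and some signature $\langle p,\diag(\alpha,\delta),p\rangle$ with $\alpha\delta<p^2$ and $\alpha+\delta>0$ is realizable.
\end{thm}

In the first signature, when $b>0$, two strands cross and each keeps its direction. In the second, two strands touch without crossing and each keeps its direction. In both cases the weight couples the two directions. The proofs rest on two lemmas. We write $\|T\|$ for the spectral norm.

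\begin{lem}\label{lem:chain}
Suppose some realizable $g=\langle p_0,T_0,q_0\rangle$ satisfies $\|T_0\|^2<p_0q_0$. Then for every realizable $h=\langle p,\mat{\alpha}{\beta}{\gamma}{\delta},q\rangle$, the signature $\langle p,\diag(\alpha,\delta),q\rangle$ is realizable.
\end{lem}

\begin{proof}
By~\eqref{eq:star},
\[
(p_0q_0)^{-m}(g\cdot g^*)^m=\left\langle 1,\ (T_0T_0^{\mathsf T}/p_0q_0)^m,\ 1\right\rangle .
\]
This converges exponentially fast to $E=\langle1,0,1\rangle$, so $E$ is realizable. By~\eqref{eq:rot} we have $E^\circ=\langle0,\mat0110,0\rangle$, so $P=E^\circ\cdot E^\circ=\langle 0,I,0\rangle$ is realizable. Finally,
\[
h^\circ\cdot P=\left\langle0,\mat{\delta}{p}{q}{\alpha},0\right\rangle=\langle p,\diag(\alpha,\delta),q\rangle^\circ ,
\]
and three more rotations give the claim.
\end{proof}

\begin{lem}\label{lem:field}
If $f$ is not symmetric, then $R\neq\{1\}$. If in addition $w_{13}+w_{24}>0$, then $R$ is dense in $(0,\infty)$.
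\end{lem}

\begin{proof}
Take a plane gadget built from $f$ whose signature is $\langle p,\mat{\alpha}{\beta}{\gamma}{\delta},q\rangle$ with $p,q>0$. Join its adjacent edges 1 and 4 through a field of strength $r\in R$, directed so that the factor $r$ is paid when edge 1 points inward. The result is a field of strength
\begin{equation}\label{eq:mobius}
\phi(r)=\frac{rp+\delta}{r\alpha+q}.
\end{equation}
Joining edges 2 and 3 directly instead gives a field of strength $(p+\alpha)/(\delta+q)$.

Suppose $R=\{1\}$. Then $p+\delta=\alpha+q$ and $p+\alpha=\delta+q$, so $p=q$ and $\alpha=\delta$. Applied to $f$, this gives $w_{12}=w_{34}$ and $w_{13}=w_{24}$. Applied to $f\cdot f^*$, it gives $w_{13}^2+w_{14}^2=w_{23}^2+w_{24}^2$, and hence $w_{14}=w_{23}$. So $f$ is symmetric. This proves the first claim.

Now fix $r>1$ in $R$ and use~\eqref{eq:mobius} for $f$ itself. Since $pq-\alpha\delta=A^2-C^2>0$, the map $\phi$ is strictly increasing. The numbers $\phi(r^k)$, $k\in\mathbb Z$, are therefore distinct elements of $R$. If $\alpha=w_{13}>0$, they tend to $p/\alpha$ as $k\to\infty$. If $\delta=w_{24}>0$, they tend to $\delta/q$ as $k\to-\infty$. In either case $R$ has an accumulation point in $(0,\infty)$. A multiplicative subgroup with such a point is dense.
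\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
We may assume $c>0$. The middle block of $f$ has norm $b+c<a$. By Lemma~\ref{lem:chain} with $g=h=f$, the signature $D=[a,0,c]$ is realizable.

Put $t=a/c>1$. For any symmetric signature we have $[x,y,z]\cdot D=c\,[tx,y,z]$. Hence
\[
(f\cdot D^m)^\circ\cdot D^m=c^{m}\,[b,t^ma,c]\cdot D^m=c^{2m}\,[t^mb,\,t^ma,\,c].
\]
Dividing by $c^{2m}t^m$ gives $[b,a,ct^{-m}]$, which converges exponentially fast to $[b,a,0]$. One rotation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:touch}]
Lemma~\ref{lem:field} gives $R\ne\{1\}$. Suppose first that $w_{13}=w_{24}=0$. Then
\[
f\cdot f^*=\langle A^2,\diag(w_{14}^2,w_{23}^2),A^2\rangle .
\]
The two diagonal entries have product $B^4<A^4$. They are not both zero, since $f$ is not rigid. This is the required signature.

Now suppose $w_{13}+w_{24}>0$, so that $R$ is dense. The middle block of $f$ may have norm much larger than $A$, so we first balance it. Attach fields of strengths $r,s\in R$ to edges 1 and 4, each paying its factor when the arrow points right. Up to a scalar, the result is
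\[
g=\left\langle rs\,w_{12},\ T_0,\ w_{34}\right\rangle,\qquad
T_0=\sqrt{rs}\begin{bmatrix}x\,w_{13}&y\,w_{14}\\ w_{23}/y&w_{24}/x\end{bmatrix},
\]
where $x=\sqrt{rs}$ and $y=\sqrt{r/s}$.

Choose $\epsilon>0$ with $B+C+2\epsilon<A$. Since $w_{13}w_{24}<(C+\epsilon)^2$, the conditions $xw_{13}<C+\epsilon$ and $w_{24}/x<C+\epsilon$ define a nonempty open interval of values $x>0$. In the same way, $yw_{14}<B+\epsilon$ and $w_{23}/y<B+\epsilon$ define a nonempty open interval of values $y>0$. The map $(r,s)\mapsto(x,y)$ is a homeomorphism of $(0,\infty)^2$ and $R$ is dense. So some $r,s\in R$ satisfy all four conditions.

The norm of a nonnegative matrix is monotone in its entries. Therefore
\[
\|T_0\|\le\sqrt{rs}\,(B+C+2\epsilon)<\sqrt{rs}\,A ,
\]
which is the hypothesis of Lemma~\ref{lem:chain} for $g$. Applying that lemma with $h=f$ shows that $d=\langle w_{12},\diag(w_{13},w_{24}),w_{34}\rangle$ is realizable. Then
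\[
d\cdot d^*=\langle A^2,\diag(w_{13}^2,w_{24}^2),A^2\rangle
\]
has the required form, because $C^4<A^4$ and $w_{13}+w_{24}>0$.
\end{proof}

\section{FPRAS and Reduction to \#BIS}\label{sec:fpras}

\begin{thm}\label{thm:fpras}
If $f\in\FDO$, then $Z(G;f)$ has an FPRAS on all 4-regular graphs.
\end{thm}

We use the following case of the theorem of Chen and Liu on log-concave subset convolution. For $\mu:2^U\to\mathbb R_{\ge0}$, let $g_\mu(z)=\sum_S\mu(S)\prod_{u\in S}z_u$.

\begin{thm*}[{\cite[Section 1.1]{ChL26}}]
Let $\mu,\nu:2^U\to\mathbb R_{\ge0}$ be given by evaluation oracles, and suppose $g_\mu$ and $g_\nu$ are log-concave on the positive orthant. Suppose we are given a set in the support of each function, and a bound $\mathcal R$ on the ratio of any two nonzero values of either function. Then $\sum_S\mu(S)\nu(U\setminus S)$ has an FPRAS using a number of arithmetic operations and oracle calls polynomial in $|U|$, $\log\mathcal R$ and $1/\varepsilon$.
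\end{thm*}

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
The reduction is the one used for symmetric weights in~\cite{ChL26}. We may assume that $f$ is not identically zero. Let $U$ be the set of half-edges, let $Q(z_1,\dots,z_4)=\sum_{i<j}w_{ij}z_iz_j$, and define $\mu,\nu$ by
\[
g_\mu=\prod_{v}Q(z_{v,1},\dots,z_{v,4}),\qquad g_\nu=\prod_{e}(z_{e'}+z_{e''}),
\]
where $e',e''$ are the two halves of the edge $e$. Reading $S$ as the set of incoming half-edges gives $\sum_S\mu(S)\nu(U\setminus S)=Z(G;f)$. The oracles and initial sets are immediate, and $\log\mathcal R=O(n)$. Products of log-concave polynomials are log-concave, so it remains to treat $Q$.

The Hessian $W$ of $Q$ has zero diagonal and off-diagonal entries $w_{ij}$. Its characteristic polynomial is
\[
\lambda^4-\Big(\sum_{i<j}w_{ij}^2\Big)\lambda^2-2\Big(\sum_{i<j<k}w_{ij}w_{jk}w_{ik}\Big)\lambda+\det W,
\]
where
\[
\det W=-(A+B+C)(-A+B+C)(A-B+C)(A+B-C)\le0 .
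\]
By Descartes' rule of signs, $W$ has at most one positive eigenvalue. This is the usual criterion for log-concavity of a quadratic~\cite{BH20}. Indeed, for positive $z$ we have $z^{\mathsf T}Wz=2Q(z)>0$, and the reverse Cauchy--Schwarz inequality gives $(z^{\mathsf T}Wu)^2\ge2Q(z)\,u^{\mathsf T}Wu$ for all real $u$. It follows that $Q(z)\,u^{\mathsf T}Wu\le(z^{\mathsf T}Wu)^2$, which says that $\nabla^2\log Q(z)\preceq0$.
\end{proof}

The next theorem covers all of $\FAFE$. It combines the classical height representation of the model (see~\cite{Lie67}) with the threshold encoding of ordered spins, which is a standard way of reducing to \#BIS~\cite{GJ07,CDG15}.

\begin{thm}\label{thm:bis}
Suppose $C>0$ and $C\ge\max(A,B)$. Given a plane instance $G$, one can construct in polynomial time a partial order and a rational $\zeta$ such that $Z(G;f)$ is $\zeta$ times the number of its downsets. Hence $Z(G;f)$ has an approximation-preserving reduction to \#BIS.
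\end{thm}

\begin{proof}
The last sentence follows from the first because counting downsets is equivalent to \#BIS~\cite{DGGJ04}. Both quantities multiply over disjoint unions, so we may assume that $G$ is connected.

\emph{Heights.} Given an Eulerian orientation, define $h$ on the faces by setting $h=0$ on the outer face and making the face to the left of each arrow one higher than the face to its right. The increments around each vertex sum to zero, so $h$ is well defined. This is a bijection onto the integer functions that vanish on the outer face and change by exactly one across every edge. The parity of $h(F)$ depends only on the face $F$. If $L$ is the number of faces, then $|h|<L$.

Draw a vertex as in Section~\ref{sec:prelim}. Let $h_N,h_W,h_S,h_E$ be the heights of the faces above, to the left of, below and to the right of it. Put
\[
u=\tfrac12(h_N-h_W+1),\qquad x=\tfrac12(h_N-h_S),\qquad y=\tfrac12(h_E-h_W).
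\]
The six local states give the following values.
\[
\begin{array}{c|cccccc}
\text{incoming pair}&13&24&12&34&14&23\\ \hline
u&1&0&1&0&1&0\\
x&0&0&1&-1&0&0\\
y&0&0&0&0&1&-1
\end{array}
\]
Since $w_{13},w_{24}>0$, the weight of the vertex equals
\begin{equation}\label{eq:factor}
w_{24}\,(w_{13}/w_{24})^{u}\,\varphi(x)\,\psi(y),
\end{equation}
where $\varphi(0)=\psi(0)=1$ and
\[
\varphi(1)=\frac{w_{12}}{w_{13}},\quad\varphi(-1)=\frac{w_{34}}{w_{24}},\quad\psi(1)=\frac{w_{14}}{w_{13}},\quad\psi(-1)=\frac{w_{23}}{w_{24}} .
\]
The hypothesis gives $\varphi(1)\varphi(-1)=A^2/C^2\le1$ and $\psi(1)\psi(-1)=B^2/C^2\le1$.

\emph{Boolean variables.} For each face $F$ and each integer $k$ of the same parity as $h(F)$, let $X_{F,k}$ indicate that $h(F)\ge k$. It is a known constant if $|k|>L$ or if $F$ is the outer face. For every ordered pair $F,F'$ of adjacent faces, impose the implications $X_{F,k+1}\Rightarrow X_{F',k}$. Every face has a neighbor, so these force $X_{F,k+2}\Rightarrow X_{F,k}$. They also force $h(F')\ge h(F)-1$. Their solutions therefore correspond exactly to the height functions.

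Up to an additive constant, $h(F)/2$ is the sum of the $X_{F,k}$ with $|k|\le L$. So for any positive rational $\rho$, each of $\rho^{u}$, $\rho^{x}$ and $\rho^{y}$ is a rational constant times a product of positive unary weights on these variables.

We next express $\varphi(x)$. If $\varphi(-1)>0$, put $t=\varphi(1)\varphi(-1)\in[0,1]$. With the convention $0^0=1$,
\[
\varphi(x)=\varphi(-1)^{-x}\;t^{\max(x,0)}=\varphi(-1)^{-x}\prod_k t^{X_{N,k}(1-X_{S,k})} .
\]
A factor $t^{X(1-Y)}$ is trivial if $t=1$, and is the implication $X\Rightarrow Y$ if $t=0$. For $0<t<1$ we introduce a new variable $V$ and use
\[
t^{X(1-Y)}=t^{X}\sum_{V\in\{0,1\}}(1/t-1)^{V}\,[V\Rightarrow X]\,[V\Rightarrow Y].
\]
If $\varphi(-1)=0<\varphi(1)$, exchange the roles of the faces $N$ and $S$. If both values vanish, impose $X_{N,k}\Leftrightarrow X_{S,k}$ for all $k$. The factor $\psi(y)$ is treated in the same way.

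\emph{Removing the weights.} By~\eqref{eq:factor}, $Z(G;f)$ is now a known rational times a weighted count of the solutions to $O(n^2)$ implications. The unary weights come from a fixed finite set of positive rationals, and we may scale them to be integers. To give $X$ weight $i$ at $0$ and weight $j$ at $1$, add new variables with
\[
V_1\Rightarrow\dots\Rightarrow V_{j-1}\Rightarrow X\Rightarrow V'_1\Rightarrow\dots\Rightarrow V'_{i-1}.
\]
Finally, propagate the constants and identify variables that lie on a common cycle of implications. If propagation gives a contradiction, take $\zeta=0$. Otherwise the remaining implications define a partial order, and the sets of variables equal to $0$ in the solutions are exactly its downsets.
\end{proof}

\section{Hardness}\label{sec:hard}

\begin{thm}\label{thm:hard}
Suppose $A>B+C$, and that $f$ is neither rigid nor symmetric with $b=0$. For every fixed $\eta>0$, it is NP-hard to approximate $Z(G;f)$ within a factor $2^{n^{1-\eta}}$ on simple plane instances.
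\end{thm}

The idea is to represent a Boolean variable by the direction of a closed curve, as in the circuit decompositions of~\cite{CFS21,FLY23}. When $f$ is symmetric, Theorem~\ref{thm:cross} lets the curves cross. Two closed curves cross an even number of times, so unwanted interactions can be canceled in pairs, and we can encode maximum cut in an arbitrary graph. When $f$ is not symmetric, Theorem~\ref{thm:touch} gives a planar antiferromagnet with fields. This encodes planar independent set, much as in~\cite{Bar82,GJM15}. Both source problems are NP-complete~\cite{GJS76}.

\begin{proof}
Let $H=(V,E)$ be a simple graph with $\ell\ge2$ vertices, and let $j\ge1$ be an integer. In each of two cases we construct in polynomial time a plane instance $\Gamma$, whose vertices carry $f$ or one fixed realizable signature, and a rational $\Theta>0$, such that
\begin{equation}\label{eq:gap}
Z(\Gamma)\ge\Theta\ \text{ on yes-instances},\qquad Z(\Gamma)\le\Theta/8\ \text{ on no-instances}.
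\end{equation}

\emph{Case 1: $f=[a,b,c]$ is symmetric.} Here $a>b>0$, and the question is whether $H$ has a cut with at least $j$ edges. By Theorem~\ref{thm:cross}, $[a,b,0]$ is realizable. Let $K=O(\ell)$ be an odd integer with $\Lambda:=(a/b)^{2K}\ge2^{\ell+3}$. A product of $K$ copies of $[a,b,0]$ has signature $[a^K,b^K,0]$.

Draw $\ell$ unit circles with centers $(i/\ell,0)$ for $i=1,\dots,\ell$, one for each vertex of $H$. Any two cross in exactly two points, and no three have a common point. Place the gadget $[a^K,b^K,0]$ at every crossing. Each incoming pair of nonzero weight contains one of the labels $1,3$ and one of the labels $2,4$. So the states of nonzero weight are exactly the ways of choosing a direction, clockwise or counterclockwise, for each circle.

Reversing one of the two circles at a crossing exchanges the weights $a^K$ and $b^K$. Rotating the gadget also exchanges them. We may therefore decide separately at each crossing whether the larger weight goes to equal or to opposite directions. If the two circles represent an edge of $H$, let both crossings favor opposite directions. Otherwise let one crossing favor each, so that together they contribute the constant $(ab)^K$. Then
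\[
Z(\Gamma)=Z_0\sum_{S\subseteq V}\Lambda^{\mathrm{cut}(S)},\qquad Z_0=(ab)^{K\left(\binom{\ell}{2}-|E|\right)}\,b^{2K|E|}.
\]
Put $\Theta=Z_0\Lambda^j$. A cut of size at least $j$ gives $Z(\Gamma)\ge\Theta$. If there is none, then $Z(\Gamma)\le Z_02^\ell\Lambda^{j-1}\le\Theta/8$.

\emph{Case 2: $f$ is not symmetric.} Now $H$ is a plane graph without isolated vertices, $j\le\ell$, and the question is whether $H$ has an independent set of size at least $j$. Theorem~\ref{thm:touch} provides a field of strength $r>1$ and a realizable $d=\langle p,\diag(\alpha,\delta),p\rangle$ with $t:=\alpha\delta/p^2<1$ and $\alpha+\delta>0$. Put $\Lambda=16(2r)^\ell$, and let $K=O(\ell^2)$ be a positive integer with $t^K(2r\Lambda)^\ell\le1/16$.

Surround each vertex $u$ of $H$ by a closed curve $C_u$. For each edge $uv$, stretch $C_u$ and $C_v$ along the edge until they touch at its midpoint. Place the product $d^K$ at that point, with one curve on the upper edges $1,4$ and the other on the lower edges $2,3$. The middle block is diagonal, so in a state of nonzero weight each curve has a single direction.

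When both curves run counterclockwise, the upper strand points right and the lower strand points left, and the weight is $\alpha^K$. When both run clockwise it is $\delta^K$. Otherwise it is $p^K$. Exchanging the roles of the two directions if necessary, we may assume $\alpha>0$. Let $s_u=0$ if $C_u$ has the direction associated with $\alpha$, and $s_u=1$ otherwise. The weight at the edge $uv$ is then
\[
\alpha^K\,(p/\alpha)^{K(s_u+s_v)}\,t^{Ks_us_v}.
\]

For each $u$, choose the integer $m_u$ for which
\[
\lambda_u:=r^{m_u}(p/\alpha)^{K\deg u}\in[\Lambda,r\Lambda).
\]
Its absolute value is polynomial in $\ell$. Insert $|m_u|$ copies of the field on $C_u$, directed so that they contribute a constant times $r^{m_us_u}$. For an easily computed rational $Z_0>0$, we obtain
\[
Z(\Gamma)=Z_0\sum_{S\subseteq V}t^{K e(S)}\prod_{u\in S}\lambda_u ,
\]
where $e(S)$ is the number of edges inside $S$.

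Put $\Theta=Z_0\Lambda^j$. An independent set of size at least $j$ gives $Z(\Gamma)\ge\Theta$. Suppose there is none. The independent sets then contribute at most $2^\ell(r\Lambda)^{j-1}\le\Lambda^j/16$ to the sum. The other sets contribute at most $t^K(2r\Lambda)^\ell\le1/16$. Hence $Z(\Gamma)\le\Theta/8$.

\emph{Passing to $f$.} In both cases $\Theta$ has polynomial bit length. Apply Lemma~\ref{lem:subst} with error at most $\Theta/8$. This gives a plane instance $G_1$ with $f$ at every vertex and a rational $\zeta>0$. By~\eqref{eq:gap}, $\zeta Z(G_1;f)$ is at least $7\Theta/8$ on yes-instances and at most $\Theta/4$ on no-instances. The two bounds differ by a factor greater than $2$.

\emph{Making the graph simple.} The octahedron is the union of three 4-cycles that cross at its vertices. Direct each cycle. The two incoming edges at every vertex are then adjacent, and we label them 1 and 2. This orientation has weight $w_{12}^6>0$, and its reversal has weight $w_{34}^6>0$. Cutting an edge of the outer face therefore gives a field. Two copies of it in series, facing opposite ways, form a field of strength one. Insert this into every edge of $G_1$. The result is a simple plane instance $G_2$, and its partition function is a known positive multiple of $Z(G_1;f)$.

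\emph{Amplifying the gap.} Let $G_2$ have $n_2$ vertices, and let $G$ consist of $m=(2n_2)^{\lceil1/\eta\rceil}$ disjoint copies of it. Then $G$ has $n=mn_2$ vertices, and the two bounds now differ by a factor greater than $2^m$. Since $m\ge2n^{1-\eta}$, an approximation within a factor $2^{n^{1-\eta}}$ separates yes-instances from no-instances.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Rigid signatures were treated in the introduction, and the rest of item 1 is recalled in the Appendix. For item 2, rotate $f$ if necessary so that $A>B+C$, and apply Theorem~\ref{thm:hard}. Items 3 and 4 follow from Theorems~\ref{thm:fpras} and~\ref{thm:bis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The algorithm for $\FDO$ is Theorem~\ref{thm:fpras}, and rigid signatures are computable exactly. Suppose $f\notin\FDO$ is not rigid. On general graphs, permuting the four labels of $f$ does not change the problem, and such permutations reorder $A,B,C$ arbitrarily. So we may assume $A>B+C$. If $f$ is symmetric with $b=0$, then $c>0$ because $f$ is not rigid. In that case we also exchange the labels 3 and 4, which exchanges $b$ and $c$. Theorem~\ref{thm:hard} now applies.
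\end{proof}

\section{Open problems}

The main remaining question is whether plane instances have an FPRAS throughout $\FAFE$. For symmetric positive weights, the open range is $a+b<c<(\sqrt a+\sqrt b)^2$. Identity~\eqref{eq:eight} in the Appendix maps this range into the disordered phase of the eight-vertex model, so an FPRAS for that phase would settle it. For non-symmetric signatures in $\FAFE$, we do not know whether Theorem~\ref{thm:bis} has a matching \#BIS-hardness result. Finally, our hard instances use different rotations of $f$ at different vertices. It would be interesting to prove hardness for regions of the square lattice with the uniform labeling.

\begin{thebibliography}{CLLY20}
\small

\bibitem[Bar82]{Bar82} F. Barahona. On the computational complexity of Ising spin glass models. \emph{J. Phys. A} 15, 1982.

\bibitem[Bax82]{Bax82} R. J. Baxter. \emph{Exactly Solved Models in Statistical Mechanics}. Academic Press, 1982.

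\bibitem[BH20]{BH20} P. Br\"and\'en and J. Huh. Lorentzian polynomials. \emph{Ann. of Math.} 192, 2020.

\bibitem[CFS21]{CFS21} J.-Y. Cai, Z. Fu and S. Shao. New planar P-time computable six-vertex models and a complete complexity classification. \emph{SODA}, 2021.

\bibitem[CFX18]{CFX18} J.-Y. Cai, Z. Fu and M. Xia. Complexity classification of the six-vertex model. \emph{Inform. and Comput.} 259, 2018.

\bibitem[CL20]{CL20} J.-Y. Cai and T. Liu. FPRAS via MCMC where it mixes torpidly (and very little effort). arXiv:2010.05425.

\bibitem[CLL19]{CLL19} J.-Y. Cai, T. Liu and P. Lu. Approximability of the six-vertex model. \emph{SODA}, 2019. arXiv:1712.05880.

\bibitem[CLLY20]{CLLY20} J.-Y. Cai, T. Liu, P. Lu and J. Yu. Approximability of the eight-vertex model. \emph{CCC}, 2020. arXiv:1811.03126.

\bibitem[CDG+15]{CDG15} X. Chen, M. Dyer, L. A. Goldberg, M. Jerrum, P. Lu, C. McQuillan and D. Richerby. The complexity of approximating conservative counting CSPs. \emph{J. Comput. System Sci.} 81, 2015.

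\bibitem[ChL26]{ChL26} X. Chen and K. Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724.

\bibitem[DGGJ04]{DGGJ04} M. Dyer, L. A. Goldberg, C. Greenhill and M. Jerrum. The relative complexity of approximate counting problems. \emph{Algorithmica} 38, 2004.

\bibitem[FR19]{FR19} M. Fahrbach and D. Randall. Slow mixing of Glauber dynamics for the six-vertex model in the ordered phases. arXiv:1904.01495.

\bibitem[Fis66]{Fis66} M. E. Fisher. On the dimer solution of planar Ising models. \emph{J. Math. Phys.} 7, 1966.

\bibitem[FLY22]{FLY22} Z. Fu, J. Li and X. Yang. Beyond windability: an FPRAS for the six-vertex model. arXiv:2202.02999.

\bibitem[FLY23]{FLY23} Z. Fu, T. Liu and X. Yang. Approximability of the four-vertex model. arXiv:2302.11336.

\bibitem[GJS76]{GJS76} M. R. Garey, D. S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1, 1976.

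\bibitem[GJ07]{GJ07} L. A. Goldberg and M. Jerrum. The complexity of ferromagnetic Ising with local fields. \emph{Combin. Probab. Comput.} 16, 2007.

\bibitem[GJM15]{GJM15} L. A. Goldberg, M. Jerrum and C. McQuillan. Approximating the partition function of planar two-spin systems. \emph{J. Comput. System Sci.} 81, 2015.

\bibitem[Lie67]{Lie67} E. H. Lieb. Residual entropy of square ice. \emph{Phys. Rev.} 162, 1967.

\bibitem[Liu18]{Liu18} T. Liu. Torpid mixing of Markov chains for the six-vertex model on $\mathbb Z^2$. arXiv:1809.02703.

\bibitem[LY26]{LY26} J. Liu and Y. Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657.

\bibitem[MW96]{MW96} M. Mihail and P. Winkler. On the number of Eulerian orientations of a graph. \emph{Algorithmica} 16, 1996.

\bibitem[OAI26]{OAI26} OpenAI. Approximate counting of common bases of two matroids. Preprint, github.com/openai/math, September 2026.

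\bibitem[Pau35]{Pau35} L. Pauling. The structure and entropy of ice and of other crystals with some randomness of atomic arrangement. \emph{J. Amer. Chem. Soc.} 57, 1935.

\end{thebibliography}

\appendix
\section*{Appendix}

We derive the two tractable planar families quoted in the introduction. Neither is claimed as new.

\paragraph{Symmetric signatures with $ab=0$.}
This case is covered by~\cite{CFS21}. After a rotation we may assume $b=0$. Every incoming pair of nonzero weight then contains one of the labels $1,4$ and one of the labels $2,3$. Split each vertex into the non-crossing strands $\{1,4\}$ and $\{2,3\}$. The edges form disjoint closed curves, each directed as a whole. Each former vertex contributes $a$ or $c$, depending only on whether the directions of its two curves agree. Contracting every curve to a point shows that $Z(G;f)$ is the partition function of a planar Ising model without a field. This is computable in polynomial time~\cite{Fis66}.

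\paragraph{Symmetric signatures with $c\ge(\sqrt a+\sqrt b)^2$.}
We use a holographic map of the kind introduced in~\cite{CL20}. Let $c\ge a+b$ and put $\kappa=c-a-b$. Color the faces of the plane graph properly black and white, and direct each edge so that a black face lies on its left. Every vertex then has incoming pair $13$ or $24$. Record any other orientation by letting $y_e=1$ on the edges where it differs from this one. In these variables the weight of a vertex is
\[
a\,[y_1=y_4][y_2=y_3]+b\,[y_1=y_2][y_3=y_4]+\kappa\,[y_1=y_2=y_3=y_4].
\]
The matrix $M=\frac1{\sqrt2}\mat{1}{1}{i}{-i}$ satisfies
\[
[y=y']=\sum_{x\ne x'}M_{yx}M_{y'x'},\qquad \sum_yM_{yx}M_{yx'}=[x\ne x'].
\]
Substitute the first identity on every edge and sum over the $y$ variables at each vertex. The edges now carry disequalities, and the weight of a vertex becomes
\[
a\,[x_1\ne x_4][x_2\ne x_3]+b\,[x_1\ne x_2][x_3\ne x_4]+\tfrac\kappa2\,[x_1+x_2+x_3+x_4\text{ is even}].
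\]
This is an eight-vertex model, in which a fourth weight $d'$ is given to sources and sinks:
\begin{equation}\label{eq:eight}
Z(G;[a,b,c])=Z_{\mathrm{8V}}(G;a',b',c',d'),\qquad (a',b',c',d')=\left(a+\tfrac\kappa2,\ b+\tfrac\kappa2,\ a+b+\tfrac\kappa2,\ \tfrac\kappa2\right).
\end{equation}
By~\cite{CLLY20}, $Z_{\mathrm{8V}}$ has an FPRAS under two conditions. The first is that $a'+d'\le b'+c'$, $b'+d'\le a'+c'$ and $c'+d'\le a'+b'$, which always holds here. The second is that each of $a'^2,b'^2,c'^2,d'^2$ is at most the sum of the other three. Since $c'$ is the largest weight, this reduces to $\kappa^2\ge4ab$, that is, to $c\ge(\sqrt a+\sqrt b)^2$.

\end{document}
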